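# Continuously Indexed Graphical Models without Invertibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waghmare and Panaretos characterized the conditional independence graph of a Gaussian process, at finite resolution, by the zeros of the inverse of a correlation operator matrix. We show that this inverse never exists when two cells of the partition touch at a point of positive variance, which excludes Brownian motion and every stationary process on an interval. We give a characterization that needs no inverse, together with necessary and sufficient conditions for it to be exact. We then construct a graph estimator that is consistent, with suitable tuning, for every Gaussian process with continuous covariance. Under the original source condition of order $\beta$, it recovers edges of strength $\theta$ from order $\theta^{-2-1/(2\beta)}+\theta^{-1/\beta}$ sample paths, compared with the earlier $\theta^{-2-2/(\beta\wedge1)}$. This is minimax optimal for $\beta\ge1/4$.

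**AMS Subject Classification:** 62H22, 62R10 (Primary), 60G15, 62C20 (Secondary)

## 1 Introduction

Let $X=\{X_u\}_{u\in U}$ be a centred Gaussian process with continuous covariance $K$ on a compact set $U\subset\mathbb R^d$. Waghmare and Panaretos (2025), henceforth WP, attach to $X$ a closed graph $\Omega_X\subset U\times U$ that describes its conditional independence structure. We study how this graph can be read from $K$, and how many sample paths are needed to recover it.

WP cut $U$ into cells and form the matrix $\mathbf R_\pi$ of cross-correlation operators between the cells. Their key result (Theorem 4.2, in the numbering of the arXiv version) identifies a pixelated version of $\Omega_X$ with the nonzero entries of $\mathbf R_\pi^{-1}$. It assumes that $\mathbf R_\pi$ is invertible. It also assumes that arbitrarily fine partitions with this property exist, a condition they expected to be removable. Their recovery guarantees (Theorems 6.7 and 6.14) require invertibility and a source condition.

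Invertibility is a severe restriction. Two cells that touch share a random variable, and this makes $\mathbf R_\pi$ singular unless that variable is zero. For a process of positive variance on a connected domain, those theorems therefore apply to no partition with two or more cells.

This article makes three contributions.

1. **Characterization (Theorem 3.4).** We replace the inverse by an operator that always exists. Its zero pattern converges to $\Omega_X$ for every continuous $K$, and we determine when it is exact at finite resolution. The extra condition of WP cannot simply be dropped. It can be weakened to a property that we call localizability, which Brownian motion and all Matérn fields have, and which is necessary in a precise sense.
2. **Consistency (Corollary 5.2).** We recover the graph with neither invertibility nor a source condition.
3. **Optimal sample size (Theorems 5.4 and 5.5).** Under the assumptions of WP, we lower the exponent in the sample size from $2+2/(\beta\wedge1)$ to $\max\{2+1/(2\beta),1/\beta\}$, and prove a matching lower bound for $\beta\geq1/4$. For example, the exponent falls from $6$ to $3$ at $\beta=1/2$.

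We treat only completely observed paths, whereas WP also consider discrete and noisy designs. The optimal exponent for $\beta<1/4$ remains open.

### 1.1 Background and Related Work

Pitt (1971) and Künsch (1979) characterized Gaussian Markov fields by the splitting and orthogonality of reproducing kernel functions with disjoint supports. Lemma 2.1 is a version of their criterion, and Theorem 3.4 carries their point of view to general graphs. For countably many vertices, the passage from pairwise to global Markov properties was studied by Montague and Rajaratnam (2015).

Naepels and Panaretos (2026) relate $\Omega_X$ to conditional independence and use this to test the Markov property. They assume that $\mathbf R_\pi$ is invertible for all regular partitions of an interval, so Proposition 3.1 bears on their hypothesis too. Waghmare, Masak and Panaretos (2023) remark that a related assumption, equivalence to a product measure, can fail when a continuous process is cut in two. Their functional graphical lasso addresses sparse graphs on many random functions, a regime we do not consider. Chen and Sanz-Alonso (2024) estimate precision operators that are assumed to be local, so that the graph is known in advance. The source condition used by WP follows Li and Solea (2018).

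Our estimator combines several known devices. Testing through the cross-covariance of regression residuals, whose bias is a product of two prediction errors, follows Lundborg, Shah and Peters (2022). Scanning over spectral scales is used by Hilgert, Mas and Verzelen (2013) for a scalar response. Multiplying independent estimates is as in Kim and Ramdas (2024), and using random paths as regressors is akin to the range finder of Halko, Martinsson and Tropp (2011). The lower bound uses the mixture method of Ingster and Suslina (2003), applied to linear independence testing by Ramdas et al. (2016).

### 1.2 Outline of the article

Section 2 fixes notation. Section 3 contains the characterization. Section 4 describes the estimator, and Section 5 gives its guarantees and the lower bound. The proofs are in Section 6.

## 2 Preliminaries and Notation

### 2.1 Graphs and Resolution

A graph is a symmetric subset of $U\times U$ containing the diagonal. A set $W$ separates $u$ from $v$ if every finite path between them meets $W$. The process is *Markov* for a graph if $X_u\perp\!\!\!\perp X_v\mid X_W$ whenever $W$ separates $u$ from $v$. The graph $\Omega_X$ is the intersection of all closed graphs for which $X$ is Markov. Its $\delta$-*envelope* is the set of points within distance $\delta$ of it. Topological notions are relative to $U$.

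Let $\mu$ be a finite Borel measure with support $U$. We regard $X$ as a random element of $L^2(U,\mu)$ with covariance operator $\mathbf K$, and rescale $\mu$ so that $\operatorname{tr}\mathbf K\le1$. Call a Borel set *full* if its nonempty relatively open subsets have positive measure. Open sets, their closures, and finite unions of full sets are full.

A *partition* $\pi=\{U_1,\dots,U_p\}$ consists of nonempty full sets, called cells. The sets $U_i\times U_j$ are its pixels. The target of WP at resolution $\pi$, denoted $\tilde\Omega_X^\pi$, is the union of the pixels whose closure meets $\Omega_X$.

Let $\mathbf K_{ij}$ be the blocks of $\mathbf K$, and let $\mathbf D$ be its block diagonal part. The matrix $\mathbf R_\pi$ has identity diagonal entries. Its other entries are the cross-correlation operators of Baker (1973), which satisfy $\mathbf K_{ij}=\mathbf K_{ii}^{1/2}\mathbf R_{ij}\mathbf K_{jj}^{1/2}$. When $\mathbf R_\pi$ is invertible, we write $\mathbf P=\mathbf R_\pi^{-1}$ and $r=\inf\sigma(\mathbf R_\pi)$.

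### 2.2 Covariances and Reproducing Kernels

Let $\mathcal H$ be the reproducing kernel Hilbert space of $K$. The Loève isometry $X_u\mapsto K(u,\cdot)$ identifies it with the closed span of $X$. For $S\subset U$, let $\Pi_S$ be the projection onto the closed span of $\{K(u,\cdot):u\in S\}$, and put
$$\mathcal H_0(S)=\{f\in\mathcal H:f=0\text{ outside }S\}=\ker\Pi_{U\setminus S}.$$

For Borel $S$, let $\mathbf J_S:L^2(S)\to\mathcal H$ be the adjoint of the restriction map $f\mapsto f|_S$. Then $\mathbf K_S=\mathbf J_S^*\mathbf J_S$ is the covariance operator of $X|_S$. We also write $\mathbf T_S=\mathbf J_S\mathbf J_S^*$. If $S$ is full, the range of $\mathbf J_S$ is dense in that of $\Pi_S$.

For disjoint $A,B\subset U$, we always write $W=U\setminus(A\cup B)$ and define
$$\Theta(A,B)=\Pi_A(\mathbf I-\Pi_W)\Pi_B.$$
For $u\in A$ and $v\in B$ we have $\langle K(u,\cdot),\Theta(A,B)K(v,\cdot)\rangle=\operatorname{Cov}(X_u,X_v\mid X_W)$. Hence $\Theta(A,B)=0$ if and only if $X_A\perp\!\!\!\perp X_B\mid X_W$. For full $A$ and $B$, this is equivalent to the vanishing of the conditional cross-covariance operator $\mathbf C(A,B)=\mathbf J_A^*\Theta(A,B)\mathbf J_B$.

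**Lemma 2.1.** *$\Theta(A,B)=0$ if and only if $\mathcal H_0(A\cup B)$ is the orthogonal sum of $\mathcal H_0(A)$ and $\mathcal H_0(B)$. In that case $\Theta(A',B')=0$ for all $A'\subset A$ and $B'\subset B$.*

**Lemma 2.2.** *$(u,v)\notin\Omega_X$ if and only if $u$ and $v$ have disjoint open neighbourhoods $A$ and $B$ with $\Theta(A,B)=0$.*

## 3 Resolving the Graph without an Inverse

### 3.1 What Invertibility Entails

**Proposition 3.1.** *Suppose that $\mathbf R_\pi$ is invertible. Then:*

1. *$K(u,u)=0$ at every point $u$ lying in the closures of two different cells;*
2. *$f\mathbf 1_{U_j}\in\mathcal H$ for all $f\in\mathcal H$ and all $j$;*
3. *$r^2\|\mathbf P_{ij}\|\le\|\Theta(U_i,U_j)\|\le\|\mathbf P_{ij}\|$ for $i\ne j$.*

By the first part, a connected set on which the variance is positive must lie within a single cell. The third part shows that $\Theta$ extends the precision operator matrix to the singular case.

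**Example 3.2.** Even when $\mathbf P$ exists, its zeros can disagree with $\tilde\Omega_X^\pi$ in either direction.

(a) Let $X$ consist of independent Brownian bridges on the cells $[0,\frac12)$ and $[\frac12,1]$. Then $\mathbf P_{12}=0$, but the closure of $U_1\times U_2$ meets the diagonal. So the inclusion $\tilde\Omega_X^\pi\subset\bigcup\{U_i\times U_j:\mathbf P_{ij}\neq0\}$ stated by WP needs a correction at cell boundaries.

(b) Let $X$ equal $\xi_1$ on $U_1=[0,1]$ and $\xi_2$ on $U_2=[2,3]$, where $\xi_1,\xi_2$ are standard normal with correlation $1/2$. Then $\mathbf R_\pi$ is invertible and $\mathbf P_{12}\ne0$. However, $\Pi_W=\mathbf I$ whenever $W$ meets both cells, so $\Omega_X$ is the diagonal by Lemma 2.2. The extra condition of WP therefore cannot be dropped.

### 3.2 The Characterization

We deal with the first phenomenon by enlarging the cells slightly. For $\epsilon>0$, let $S^\epsilon$ be the closure of $\{u\in U:\operatorname{dist}(u,S)<\epsilon\}$, and let $S^0=S$. Define
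$$\Gamma^{\pi,\epsilon}=\bigcup\big\{U_i\times U_j:\ U_i^\epsilon\cap U_j^\epsilon\neq\varnothing\ \text{ or }\ \Theta(U_i^\epsilon,U_j^\epsilon)\ne0\big\}.$$
The second phenomenon is governed by the following property.

**Definition 3.3.** $X$ is *localizable* if, for every closed $S\subset U$ and every finite open cover $\{O_k\}$ of $S$, the space $\mathcal H_0(S)$ lies in the closure of $\sum_k\mathcal H_0(O_k)$.

A *one-point extension* of $X$ adjoins a new vertex $*\notin U$, of positive measure, carrying the variable $X_*=\xi+\zeta$. Here $\xi$ lies in the closed span of $X$, and $\zeta$ is an independent standard normal variable.

**Theorem 3.4 (Zero Characterization).** *Let $K$ be any continuous covariance.*

1. *For all $\pi$ and $\epsilon>0$, we have $\tilde\Omega_X^\pi\subset\Gamma^{\pi,\epsilon}$. Moreover, $\Gamma^{\pi,\epsilon}\to\Omega_X$ in Hausdorff distance as $\epsilon>0$ and the largest cell diameter tend to zero.*
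2. *The following are equivalent:*
   - *(a) for every $\pi$, we have $\Gamma^{\pi,\epsilon}=\tilde\Omega^\pi_X$ for all sufficiently small $\epsilon>0$;*
   - *(b) $X$ is Markov for the $\delta$-envelope of $\Omega_X$, for every $\delta>0$;*
   - *(c) $\Theta(A,B)=0$ whenever the closure of $A\times B$ is disjoint from $\Omega_X$.*
3. *If $X$ is localizable, then (a)–(c) hold. Furthermore, $X$ is localizable if and only if (a)–(c) hold for all its one-point extensions.*

Thus localizability is exactly what makes the characterization survive the addition of one covariate. Statement (b) also determines when the envelopes of $\Omega_X$ can be interpreted as graphical models, as WP proposed.

**Proposition 3.5.** *$X$ is localizable under either of the following conditions:*

1. *there are arbitrarily fine partitions with invertible correlation operator matrix;*
2. *$\chi f\in\mathcal H$ for all $f\in\mathcal H$ and $\chi\in C_c^\infty(\mathbb R^d)$.*

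The first condition is that of WP. If $\mathbf R_\pi$ is invertible and the cells are closed, then $\Gamma^{\pi,\epsilon}=\bigcup\{U_i\times U_j:\mathbf P_{ij}\ne0\}$ for small $\epsilon$, and we recover their theorem. For general cells we obtain its corrected form: $\mathbf P_{ij}\neq0$ if the interior of the pixel meets $\Omega_X$, and $\mathbf P_{ij}=0$ if its closure does not.

The second condition holds whenever $\mathcal H$ is a Sobolev space, with or without Dirichlet conditions and with any equivalent inner product. It covers Brownian motion, its iterated integrals, and Matérn fields of any smoothness in any dimension.

## 4 Graph Recovery

We observe $n$ independent paths. Put $m=\lfloor n/5\rfloor$, and form a pilot batch $X^1,\dots,X^m$ and two further batches of size $2m$. Let $\hat{\mathbf K}=m^{-1}\sum_{k\le m}X^k\otimes X^k$. The tuning parameters are a threshold $\rho\in(0,1]$ and an integer depth $s\geq0$. For each $i<j$ such that $A=U_i^\epsilon$ and $B=U_j^\epsilon$ are disjoint, we proceed as follows. Note that $A$, $B$ and $W$ are full.

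**Step 1. Regression.** In batch $l\in\{1,2\}$, regress the paths $x$ by least squares on the $m$ covariates $\langle x,X^k\rangle_{L^2(W)}$. Let $\hat{\mathbf C}_l$ be the sum of $e|_A\otimes e|_B$ over the residual paths $e$, divided by $2m$ minus the rank of the design.

**Step 2. Whitening.** For integers $a,b\ge0$ with $a+b\le s$, put
$$\hat{\mathbf M}_l=(\hat{\mathbf K}_A+2^{-a})^{-1/2}\,\hat{\mathbf C}_l\,(\hat{\mathbf K}_B+2^{-b})^{-1/2},\qquad Z_{ab}=\begin{cases}\|\hat{\mathbf M}_1\hat{\mathbf M}_2^*\|,&a\le b,\\ \|\hat{\mathbf M}_1^*\hat{\mathbf M}_2\|,&a>b.\end{cases}$$

**Step 3. Thresholding.** Declare an edge if
$$\hat\rho(A,B):=\max_{a+b\le s}\,(1+s-a-b)^2Z_{ab}^{1/2}>\rho .$$

The estimator $\hat\Gamma$ consists of the declared pixels, their reflections, and the pixels whose enlarged cells intersect.

The product in Step 2 is what reduces the sample size. The error of a single $\hat{\mathbf M}_l$ is governed by the larger of the effective dimensions $2^a$ and $2^b$. The error of the product is governed by their geometric mean.

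## 5 Theoretical Guarantees

### 5.1 Finite Sample Guarantees

Fix a pair $(A,B)$ as above, and write $\Theta=\Theta(A,B)$. The bias of Step 1 is measured by
$$\omega_0(\kappa)=\sup_f\|\Pi_Wf\|_{L^2(A\cup B)},\qquad\omega_1(\kappa)=\sup_f\max\{\|\Pi_A\Pi_Wf\|,\|\Pi_B\Pi_Wf\|\},$$
where $f\in\mathcal H$ ranges over $\|f\|\le1$ and $\|f\|_{L^2(W)}^2\le\kappa$. Put $\eta_s(\kappa)=\min\{2^{s/2}\omega_0(\kappa),\omega_1(\kappa)^2\}$.

Let $\Delta_{S,a}$ be the spectral projection of $\mathbf T_S$ for the interval $(2^{-a-1},2^{-a}]$, and put $\Theta_{ab}=\Delta_{A,a}\Theta\Delta_{B,b}$. Since $\sum_{a\ge0}\Delta_{S,a}=\Pi_S$ for full $S$, these blocks make up $\Theta$.

**Theorem 5.1.** *There are universal constants $c_0>0$ and $C_0\geq1$ with the following property. Suppose that*
$$2^s\le c_0n\qquad\text{and}\qquad(1+s)^2\eta_s(C_0/n)\le c_0\rho .$$
*Then, with probability at least $1-C_0\exp(-c_0n\rho^22^{-s/2})$:*

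1. *if $\Theta=0$, then $\hat\rho(A,B)\le\rho$;*
2. *if $\hat\rho(A,B)\le\rho$, then $\|\mathbf C(A,B)\|\le C_0\rho$ and $\big\|\sum_{a+b\le s}\Theta_{ab}\big\|\le C_0\rho$.*

A compactness argument shows that $\omega_0(\kappa)\to0$ as $\kappa\to0$ for every continuous $K$. This gives consistency with no further assumption.

**Corollary 5.2 (Consistency).** *Let $K$ be any continuous covariance, and take $s=0$.*

1. *For all $\pi$, all $\epsilon\ge0$ and every sufficiently small $\rho$, we have $\mathbb P[\hat\Gamma\ne\Gamma^{\pi,\epsilon}]\le C_0p^2e^{-c_0n\rho^2}$ for all large $n$.*
2. *There is a deterministic sequence $(\pi_n,\epsilon_n,\rho_n)$ along which $\hat\Gamma\to\Omega_X$ almost surely in Hausdorff distance.*

For localizable $X$ and small $\epsilon>0$, the target in the first part is $\tilde\Omega_X^\pi$. As in WP, the admissible tuning depends on $K$.

### 5.2 Optimal Sample Size

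Explicit rates require regularity. We impose the following on each pair $(A,B)$ used in Section 4, for some $L,\gamma,\beta>0$.

**Assumption A.** $\omega_1(\kappa)\le L\kappa^\gamma$ for all $\kappa>0$.

**Assumption B.** $\|\Theta_{ab}\|\le L2^{-\beta(a+b)}$ for all $a,b\geq0$.

Under Assumption A alone, Theorem 5.1 and the Borel–Cantelli lemma show that the choice $s=0$, $\rho=1/\log n$ gives $\hat\Gamma=\Gamma^{\pi,\epsilon}$ eventually, almost surely. This choice requires no knowledge of $K$.

**Theorem 5.3.** *Suppose that Assumptions A and B hold, and that every nonzero $\Theta(A,B)$ has norm at least $\theta\in(0,1]$. There is a choice of $\rho$ and $s$, depending only on $(\theta,\beta,L)$, such that $\mathbb P[\hat\Gamma\ne\Gamma^{\pi,\epsilon}]\le\alpha$ whenever $\alpha\in(0,1)$ and*
$$n\ge C\Big\{\theta^{-2-\frac1{2\beta}}\log\frac{2p}\alpha+\theta^{-\frac1\beta}+\Big[\theta^{-1}\log^2\frac e\theta\Big]^{\frac1{2\gamma}}\Big\}.$$
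*Here $C$ depends only on $(\beta,\gamma,L)$.*

The assumptions of WP are that
$$\mathbf R_\pi-\mathbf I=\mathbf D^\beta\Phi\,\mathbf D^\beta\ \text{ for a bounded }\Phi,\qquad r>0.\tag{1}$$
They are a special case of ours.

**Theorem 5.4 (Upper Bound).** *Condition (1) implies Assumptions A and B with $\epsilon=0$ and $\gamma=\beta\wedge\frac12$. If every nonzero off-diagonal $\mathbf P_{ij}$ has norm at least $\theta\in(0,1]$, then the suitably tuned $\hat\Gamma$ equals $\bigcup\{U_i\times U_j:\mathbf P_{ij}\ne0\}$ with probability at least $1-\alpha$ whenever*
$$n\ge C\Big\{\theta^{-2-\frac1{2\beta}}\log\frac{2p}{\alpha}+\theta^{-\frac1\beta}\Big\}.$$
*Here $C$ depends only on $(\beta,\|\Phi\|,r)$.*

The exponent is smaller than the $2+2/(\beta\wedge1)$ of WP for every $\beta>0$. It also tends to the parametric value $2$ as $\beta\to\infty$, whereas theirs stays at $4$.

**Theorem 5.5 (Lower Bound).** *Let $\pi=\{[0,1],[2,3]\}$ with Lebesgue measure, and let $0<\theta\le\min\{1/2,64^{-\beta}\}$. Consider the localizable processes with $\operatorname{tr}\mathbf K\le1$ that satisfy (1) with $\|\Phi\|\le1$ and $r\ge1/2$, and for which $\mathbf P_{12}=0$ or $\|\mathbf P_{12}\|\ge\theta$. If*
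$$n\le\tfrac1{34}\,\theta^{-2-\frac1{2\beta}},$$
*then every estimator of $\tilde\Omega_X^\pi$ errs with probability more than $1/6$ for some process in this class.*

For $\beta\ge1/4$ we have $1/\beta\le2+1/(2\beta)$. At a fixed error probability $\alpha\le1/6$, the minimax sample size for this class is then of exact order $\theta^{-2-1/(2\beta)}$.

### 5.3 Processes on an Interval

Unlike (1), our assumptions are compatible with cells that touch.

**Proposition 5.6.** *Let $U=[0,1]$, with $\mu$ a multiple of Lebesgue measure. Suppose that $\mathcal H$ is $H^1[0,1]$ or $\{f\in H^1[0,1]:f(0)=0\}$, and that*
$$\langle f,g\rangle=\int_0^1wf'g'\,dt+q(f,g),\qquad|q(f,g)|\le C\|f\|_\infty\|g\|_{H^1},$$
*with $w$ bounded. Then $X$ is localizable. Every pair of disjoint closed intervals of positive length satisfies Assumptions A and B with $\gamma=1/4$ and $\beta=1/8$.*

This includes Brownian motion and the Ornstein–Uhlenbeck process, as well as processes with edges between distant points.

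**Example 5.7.** Let $dX_t=\lambda X_{t-\tau}\,dt+dB_t$, where $B$ is Brownian motion, $X_t=0$ for $t\le0$, $\lambda\ne0$ and $0<\tau<1$. Then $\|f\|^2=\int_0^1(f'(t)-\lambda f(t-\tau))^2dt$, and an integration by parts verifies the hypothesis of Proposition 5.6. For disjointly supported $f$ and $g$,
$$\langle f,g\rangle=-\lambda\int_\tau^1\big[f'(t)g(t-\tau)+g'(t)f(t-\tau)\big]dt .$$
Lemmas 2.1 and 2.2 give $\Omega_X=\{(u,v):|u-v|\in\{0,\tau\}\}$. For any partition into intervals and small $\epsilon>0$, our estimator recovers $\tilde\Omega_X^\pi$, although $\mathbf R_\pi$ is singular for $p\geq2$.

## 6 Appendix

### 6.1 The Characterization

**Proof of Lemma 2.1.** Let $\mathcal N=\mathcal H_0(A\cup B)$, which is the range of $\mathbf I-\Pi_W$. Let $\mathcal N_A$ and $\mathcal N_B$ be the closed ranges of $(\mathbf I-\Pi_W)\Pi_A$ and $(\mathbf I-\Pi_W)\Pi_B$. An element of $\mathcal N$ is orthogonal to $\mathcal N_B$ exactly when it vanishes on $B$. Hence $\mathcal H_0(A)=\mathcal N\ominus\mathcal N_B$ and $\mathcal H_0(B)=\mathcal N\ominus\mathcal N_A$, and $\mathcal N_A+\mathcal N_B$ is dense in $\mathcal N$.

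Now $\Theta(A,B)=0$ means that $\mathcal N_A\perp\mathcal N_B$. This holds exactly when the two spaces are orthogonal complements in $\mathcal N$, and so exactly when $\mathcal H_0(A)$ and $\mathcal H_0(B)$ are. In that case any $f\in\mathcal H_0(A'\cup B')$ splits orthogonally as $f\mathbf 1_A+f\mathbf 1_B=f\mathbf 1_{A'}+f\mathbf 1_{B'}$, which gives the last claim. ∎

**Proof of Lemma 2.2.** If $(u,v)\notin\Omega_X$, some closed graph for which $X$ is Markov misses an open rectangle $A\times B\ni(u,v)$. The sets $A$ and $B$ are disjoint, and $W$ separates each point of $A$ from each point of $B$. Thus $\Theta(A,B)=0$.

Conversely, let $\Omega$ be the complement of $(A\times B)\cup(B\times A)$, which is a closed graph. Suppose that $W'$ separates two points outside $W'$. Then one lies in $A$ and the other in $B$. Also $W'\supset W$, because points of $W$ are adjacent to every vertex. Lemma 2.1 gives $\Theta(A\setminus W',B\setminus W')=0$, which is the required independence given $X_{W'}$. So $X$ is Markov for $\Omega$, and $(u,v)\notin\Omega_X$. ∎

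**Proof of Proposition 3.1.** Take polar decompositions $\mathbf J_{U_j}=\mathbf V_j\mathbf K_{jj}^{1/2}$. Then $\mathbf V_j\mathbf V_j^*=\Pi_{U_j}$ and $\mathbf R_{ij}=\mathbf V_i^*\mathbf V_j$ for $i\ne j$. The operator $\mathbf R_\pi$ is the identity on $\ker\mathbf D$, so we may restrict to the orthogonal complement of $\ker\mathbf D$. There $\mathbf R_\pi=\mathbf V^*\mathbf V$ with $\mathbf V=[\mathbf V_1,\dots,\mathbf V_p]$. The operator $\mathbf V$ is bounded below and has dense range, so it is an isomorphism onto $\mathcal H$.

1. By continuity, $g=K(u,\cdot)$ lies in the ranges of both $\Pi_{U_i}$ and $\Pi_{U_j}$. The vector with entries $\mathbf V_i^*g$ and $-\mathbf V_j^*g$, and zeros elsewhere, lies in $\ker\mathbf V$. Hence $g=0$.

2. Since $\mathbf V^*$ is onto, some $g\in\mathcal H$ has $\mathbf V_j^*g=\mathbf V_j^*f$ and $\mathbf V_k^*g=0$ for $k\ne j$. This $g$ equals $f\mathbf 1_{U_j}$.

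3. Use the subscript $W$ for the blocks other than $i$ and $j$. Then $\Pi_W=\mathbf V_W\mathbf R_W^{-1}\mathbf V_W^*$, so that
$$\Theta(U_i,U_j)=\mathbf V_i\mathbf S_{ij}\mathbf V_j^*,\qquad\mathbf S_{ij}=\mathbf R_{ij}-\mathbf R_{iW}\mathbf R_W^{-1}\mathbf R_{Wj}.\tag{2}$$
The Schur complement $\mathbf S$ of $\mathbf R_W$ is the inverse of the $\{i,j\}$ block of $\mathbf P$. Hence $\mathbf S_{ii}\mathbf P_{ij}=-\mathbf S_{ij}\mathbf P_{jj}$. The claim follows from $r\mathbf I\le\mathbf S_{ii}\le\mathbf I$ and $\mathbf I\le\mathbf P_{jj}\le r^{-1}\mathbf I$. ∎

**Proof of Theorem 3.4.** Lemmas 2.1 and 2.2 and the Lebesgue number lemma give the following fact.

($\star$) If $E\subset U\times U$ is compact and misses $\Omega_X$, then every rectangle $A\times B$ of sufficiently small diameter that meets $E$ has $A\cap B=\varnothing$ and $\Theta(A,B)=0$.

*Part 1.* Suppose that the closure of $U_i\times U_j$ contains $(u,v)\in\Omega_X$. Then $U_i^\epsilon$ and $U_j^\epsilon$ are neighbourhoods of $u$ and $v$, so the pixel belongs to $\Gamma^{\pi,\epsilon}$ by Lemmas 2.1 and 2.2. In particular, $\Omega_X\subset\Gamma^{\pi,\epsilon}$. Now apply ($\star$) to the set $E$ of points at distance at least $\delta$ from $\Omega_X$. It shows that $\Gamma^{\pi,\epsilon}$ misses $E$ once $\epsilon$ and the cell diameters are small.

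*Part 2.* Assume (c). If the closure of a pixel misses $\Omega_X$, so does $U_i^\epsilon\times U_j^\epsilon$ for small $\epsilon$. There are finitely many pixels, so (a) follows from Part 1.

Assume (a), and let $A,B$ be nonempty and as in (c). Choose $\delta>0$ such that $A^\delta\times B^\delta$ misses $\Omega_X$. Apply (a) to the partition formed by $A^\delta$, $B^\delta$ and the remainder, if that is nonempty. Lemma 2.1 then gives (c).

Assume (b). For $A,B$ as in (c), the set $A\times B$ misses some envelope. In that envelope $W$ separates $A$ from $B$, which gives (c).

Assume (c), and let $W$ separate $u,v\notin W$ in the $\delta$-envelope. Let $A$ be the set of vertices reachable from $u$ by paths avoiding $W$, and put $B=U\setminus(A\cup W)\ni v$. Then $A\times B$ misses the envelope, so its closure misses $\Omega_X$. Hence $\Theta(A,B)=0$, which gives (b).

*Part 3.* Let $X$ be localizable. By Lemma 2.1, it suffices to prove (c) for closed $A$ and $B$. By ($\star$), there are finite covers $\{O_k\}$ of $A$ and $\{O_l'\}$ of $B$ by small open balls such that $O_k\cap O_l'=\varnothing$ and $\Theta(O_k,O'_l)=0$ for all $k,l$.

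Let $\mathcal G$ and $\mathcal G'$ be the closures of $\sum_k\mathcal H_0(O_k)$ and $\sum_l\mathcal H_0(O_l')$. They are orthogonal by Lemma 2.1, so their sum is closed. By localizability, any $f\in\mathcal H_0(A\cup B)$ equals $g+g'$ with $g\in\mathcal G$ and $g'\in\mathcal G'$. These functions vanish outside the disjoint sets $\bigcup O_k$ and $\bigcup O_l'$, respectively. Hence $g=f\mathbf 1_A$ and $g'=f\mathbf 1_B$, and Lemma 2.1 gives (c).

Now consider a one-point extension, and let $h\in\mathcal H$ correspond to $\xi$. Its reproducing kernel Hilbert space consists of the pairs $(f,c)\in\mathcal H\times\mathbb R$, with squared norm
$$\|f\|^2+(c-\langle h,f\rangle)^2 .$$
This norm is equivalent to the product norm. So the extension is localizable if $X$ is, and it then satisfies (a)–(c).

The inner product of $(f,0)$ and $(0,1)$ is $-\langle h,f\rangle$. By Lemma 2.1, for $S\subset U$ we therefore have $\Theta(S,\{*\})=0$ if and only if $h\perp\mathcal H_0(S)$. If $X$ is not localizable, there are $S$, $\{O_k\}$ and $h$ such that $h$ is orthogonal to every $\mathcal H_0(O_k)$ but not to $\mathcal H_0(S)$. By Lemma 2.2, the closed set $S\times\{*\}$ misses the graph of this extension. Yet $\Theta(S,\{*\})\ne0$, so (c) fails. ∎

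**Proof of Proposition 3.5.** Let $f\in\mathcal H_0(S)$. Under the first condition, choose an invertible partition so fine that each cell meeting $S$ lies in some $O_k$. Write $f=\sum_jf\mathbf 1_{U_j}$ and use Proposition 3.1(2). Under the second condition, write $f=\sum_k\chi_kf$, using a smooth partition of unity on $S$ subordinate to the cover. ∎

### 6.2 Concentration Inequalities

We use Theorem 9 of Koltchinskii and Lounici (2017) in the following form. Let $\hat\Sigma$ be the sample covariance of $\nu$ independent centred Gaussian elements of a separable Hilbert space, with covariance $\Sigma\neq0$. For $t\ge1$, with probability at least $1-e^{-t}$,
$$\|\hat\Sigma-\Sigma\|\le C\|\Sigma\|\max\{\sqrt x,x\},\qquad x=\frac{\operatorname{tr}\Sigma/\|\Sigma\|+t}{\nu},\tag{3}$$
where $C$ is universal.

Say that a centred Gaussian element has *type* $(\sigma,k)$ if its covariance has norm at most $\sigma^2$ and trace at most $k\sigma^2$. Below, $(Y,Y')$ is centred and jointly Gaussian, and $\mathbf M=\mathbb E[Y\otimes Y']$. Hats denote sample versions based on $\nu$ independent copies, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

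**Lemma 6.1.** *Let $1\le k\le\nu$, and let $Y'$ have type $(\sigma',k)$. For a universal $C_1\geq1$, each of the following holds with probability at least $1-e^{-k}$:*

1. *$\|\hat{\mathbf M}-\mathbf M\|\le C_1\sigma\sigma'\sqrt{k/\nu}$, provided that $Y$ has type $(\sigma,k)$;*
2. *$\|\hat{\mathbf M}-\mathbf M\|_2\le C_1(\mathbb E\|Y\|^2)^{1/2}\sigma'\sqrt{k/\nu}$.*

*Proof.* Apply (3) to $(Y/\sigma,Y'/\sigma')$, which has type $(\sqrt2,k)$, and integrate the tail. This gives
$$\big(\mathbb E\|\hat{\mathbf M}-\mathbf M\|^{2k}\big)^{1/(2k)}\le C\sigma\sigma'\sqrt{k/\nu}.$$
The first claim follows from Markov's inequality.

For the second, expand $Y=\sum_i\lambda_i^{1/2}g_ie_i$ with $g_i$ standard normal and $e_i$ orthonormal. Then $\|\hat{\mathbf M}-\mathbf M\|_2^2=\sum_i\lambda_i\|\hat{\mathbf M}^{(i)}-\mathbf M^{(i)}\|^2$, where $\mathbf M^{(i)}$ is the cross-covariance of $(g_i,Y')$. Apply the moment bound to each term, then Minkowski's inequality in $L^k$, then Markov's inequality. ∎

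**Lemma 6.2.** *Let $Y$ and $Y'$ have types $(\sqrt2,k)$ and $(\sqrt2,k')$, with $1\le k\le k'\le\nu$. Suppose that $\|\mathbf M\|\le\vartheta$ and $\|\mathbf M\|_2\le\sqrt k\,\vartheta$. Put $\delta^2=\sqrt{kk'}/\nu$. For independent sample versions $\hat{\mathbf M}_1,\hat{\mathbf M}_2$, with probability at least $1-4e^{-k}$,*
$$\|\hat{\mathbf M}_1\hat{\mathbf M}_2^*-\mathbf M\mathbf M^*\|\le4C_1^2(\vartheta\delta+\delta^2).$$

*Proof.* The difference equals $(\hat{\mathbf M}_1-\mathbf M)\hat{\mathbf M}_2^*+\mathbf M(\hat{\mathbf M}_2-\mathbf M)^*$.

The adjoint of the second term is the error of the sample cross-covariance of $(Y,\mathbf MY')$. The element $\mathbf MY'$ has type $(\sqrt2\vartheta,k)$. By Lemma 6.1, this term has norm at most $2C_1\vartheta\sqrt{k/\nu}$, except with probability $e^{-k}$.

Put $\vartheta'=\vartheta+2C_1\sqrt{k'/\nu}$. Lemma 6.1, applied with $k'$, gives $\|\hat{\mathbf M}_2\|\le\vartheta'$ and $\|\hat{\mathbf M}_2\|_2\le\sqrt k\,\vartheta'$, except with probability $2e^{-k'}$. Condition on the second sample. The first term is then the error of the sample cross-covariance of $(Y,\hat{\mathbf M}_2Y')$, and $\hat{\mathbf M}_2Y'$ has type $(\sqrt2\vartheta',k)$. Its norm is at most $2C_1\vartheta'\sqrt{k/\nu}$, except with probability $e^{-k}$. Add the two bounds and use $k/\nu\le\delta^2$. ∎

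### 6.3 Model Selection Consistency

**Proof of Theorem 5.1.** In this proof $C$ denotes universal constants. Put $t=c_1m\rho^22^{-s/2}$, where $c_1$ is a small universal constant. We will bound the failure probability by $Ce^{-t}$, so we may assume that $t\ge1$.

*Step 1: the pilot batch.* Put $\kappa_0=4C_1^2/m$. For suitable $c_0$ and $C_0$, we have $\kappa_0\le2^{-s}$ and $\kappa_0\le C_0/n$. The element $(\mathbf K+\kappa_0)^{-1/2}X$ has type $(1,1/\kappa_0)$. By Lemma 6.1, except with probability $e^{-1/\kappa_0}\le e^{-t}$,
$$\tfrac12(\mathbf K+\kappa)\le\hat{\mathbf K}+\kappa\le\tfrac32(\mathbf K+\kappa)\qquad\text{for all }\kappa\ge\kappa_0.\tag{4}$$
These inequalities pass to the compressions to each $L^2(S)$. From now on, we condition on a pilot batch satisfying (4).

Let $\Pi_F$ be the projection onto $F=\mathbf J_W(\operatorname{ran}\hat{\mathbf K}_W)$. Under the Loève isometry, $F$ is the span of the covariates. If $f\perp F$, then $\phi=f|_W$ lies in $\ker\hat{\mathbf K}_W$, and (4) gives $\|\mathbf J_W\phi\|^2\le\kappa_0\|\phi\|^2$. Since $\|\phi\|^2=\langle f,\mathbf J_W\phi\rangle$, we obtain $\|f\|_{L^2(W)}^2\le\kappa_0\|f\|^2$. The projection $\mathbf Q=\Pi_W-\Pi_F=\Pi_W(\mathbf I-\Pi_F)$ therefore satisfies
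$$\|\mathbf J_S^*\mathbf Q\|\le\omega_0(\kappa_0),\qquad\|\Pi_S\mathbf Q\|\le\omega_1(\kappa_0),\qquad S\in\{A,B\}.\tag{5}$$

*Step 2: the residuals.* Let $X^F$ be $X$ minus its conditional expectation given the covariates. It is independent of the covariates, and the design has rank $\dim F\leq m$ almost surely. Condition on the design and rotate the sample onto an orthonormal basis of the residual space. This shows that $\hat{\mathbf C}_1$ and $\hat{\mathbf C}_2$ are distributed as independent sample cross-covariances of $\nu=2m-\dim F\ge m$ copies of $(X^F|_A,X^F|_B)$.

Fix $a\le b$ with $j=s-a-b\ge0$. The case $a>b$ follows by exchanging $A$ and $B$. Put $\mathbf G_{S,a}=(\hat{\mathbf K}_S+2^{-a})^{-1/2}\mathbf J_S^*$. By (4) and $\operatorname{tr}\mathbf K\le1$,
$$\|\mathbf G_{S,a}\|^2\le2,\qquad\|\mathbf G_{S,a}\|_2^2\le2^a.$$
Hence the whitened residuals $Y$ and $Y'$, on $A$ and $B$, have types $(\sqrt2,2^a)$ and $(\sqrt2,2^b)$. Their cross-covariance is
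$$\mathbf M=\mathbf M^\circ+\mathbf G_{A,a}\mathbf Q\mathbf G_{B,b}^*,\qquad\mathbf M^\circ=\mathbf G_{A,a}\Theta\mathbf G_{B,b}^* .$$
Write $\eta=\eta_s(\kappa_0)$. By (5), $\|\Pi_A\mathbf Q\mathbf G_{B,b}^*\|\le\sqrt2\eta$. Since $\mathbf G_{A,a}=\mathbf G_{A,a}\Pi_A$,
$$\|\mathbf M-\mathbf M^\circ\|\le2\eta,\qquad\|\mathbf M-\mathbf M^\circ\|_2\le2^{a/2}\cdot2\eta.\tag{6}$$

*Step 3: fluctuations.* Take $k=t(1+j)2^a$ and $k'=\max\{k,2^b\}$. Since $a\le(s-j)/2$ and $2^b\le2^s$, we have $k'\le\nu$ when $c_0$ and $c_1$ are small. Moreover,
$$\delta^2=\frac{\sqrt{kk'}}\nu\le\frac{t(1+j)2^{(s-j)/2}}{m}\le\frac{Cc_1\rho^2}{(1+j)^4},\qquad\eta\le\frac{c_0\rho}{(1+j)^2}.\tag{7}$$

If $\Theta=0$, then (6) allows us to apply Lemma 6.2 with $\vartheta=2\eta$. This gives $Z_{ab}^{1/2}\le C(\eta+\delta)$. By (7), this is at most $\rho(1+j)^{-2}$ for small $c_0$ and $c_1$.

For general $\Theta$, let $\Lambda$ be the rank-one projection onto a leading left singular vector of $\mathbf M$. Apply Lemma 6.2 to $(\Lambda Y,Y')$ with $\vartheta=\|\mathbf M\|$. This gives
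$$Z_{ab}\ge\|\Lambda\hat{\mathbf M}_1\hat{\mathbf M}_2^*\Lambda\|\ge\|\mathbf M\|^2-C(\|\mathbf M\|\delta+\delta^2).$$
Hence $\|\mathbf M\|\le C(Z_{ab}^{1/2}+\delta)$. If $\hat\rho(A,B)\le\rho$, then (6) and (7) yield
$$\|\mathbf M^\circ\|\le C\rho(1+j)^{-2}.\tag{8}$$

Since $k\ge t(1+a+j)$, the total failure probability over all scales is at most $C\sum_{a,j\ge0}e^{-t(1+a+j)}\le Ce^{-t}$. This proves the first assertion.

*Step 4: summing the scales.* By (4), $\|\hat{\mathbf K}+1\|\le3$. So (8) with $a=b=0$ gives $\|\mathbf C(A,B)\|\le C\rho$. Also by (4),
$$\mathbf G_{S,a}^*\mathbf G_{S,a}\ge\tfrac23\mathbf T_S(\mathbf T_S+2^{-a})^{-1}\ge\tfrac29\Delta_{S,a}.$$
Hence $\|\Theta_{ab}\|\le\frac92\|\mathbf M^\circ\|$. The blocks with $a+b=l$ act on orthogonal subspaces and have orthogonal ranges, so
$$\Big\|\sum_{a+b=l}\Theta_{ab}\Big\|=\max_{a+b=l}\|\Theta_{ab}\|.\tag{9}$$
Summing over $l\le s$ and using (8) gives the bound $C\rho\sum_{j\ge0}(1+j)^{-2}$. ∎

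**Proof of Corollary 5.2.** Suppose that $\|f_k\|\le1$ and $\|f_k\|_{L^2(W)}\to0$. Every weak limit point of $(f_k)$ vanishes on the full set $W$, so $\Pi_Wf_k\to0$ weakly. The map $\mathbf J_U^*$ is compact, and hence $\|\Pi_Wf_k\|_{L^2(U)}\to0$. Thus $\omega_0(\kappa)\to0$ as $\kappa\to0$.

Take $\rho$ such that $C_0\rho$ is smaller than every nonzero $\|\mathbf C(U_i^\epsilon,U_j^\epsilon)\|$. The first part follows from Theorem 5.1 and a union bound.

Arbitrarily fine partitions exist: cover $U$ by small open balls $O_j$, and take the nonempty sets $\bar O_j\setminus\bigcup_{i<j}\bar O_i$. Choose a sequence of partitions with cell diameters tending to zero, and positive $\epsilon_k\to0$. By the first part, there are thresholds and increasing integers $n_k$ such that the $k$th estimator errs with probability at most $n^{-2}$ for $n\ge n_k$. Use the $k$th estimator when $n_k\le n<n_{k+1}$. The Borel–Cantelli lemma and Theorem 3.4(1) give the second part. ∎

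**Proof of Theorem 5.3.** By (9) and Assumption B, the blocks with $a+b>s$ contribute at most $L2^{-\beta s}/(2^\beta-1)$ to $\|\Theta\|$. Let $s\ge0$ be the least integer for which this is at most $\theta/3$, and let $\rho=\theta/(3C_0)$. Then $2^s\le C\theta^{-1/\beta}$.

Assumption A gives $\eta_s(C_0/n)\le L^2(C_0/n)^{2\gamma}$. So the last two terms in the bound on $n$ ensure the hypotheses of Theorem 5.1. On the event of that theorem, $\hat\rho(A,B)\le\rho$ implies $\|\Theta\|\le2\theta/3$, and hence $\Theta=0$. The pair is therefore classified correctly. The first term in the bound on $n$ makes the union bound over all pairs at most $\alpha$. ∎

**Proof of Theorem 5.4.** We use the notation of the proof of Proposition 3.1, and put $L_0=\|\Phi\|+\|\Phi\|^2/r$. Recall that $\|\mathbf D\|\le1$. Substituting (1) in (2) gives
$$\Theta(U_i,U_j)=\mathbf T_{U_i}^\beta\Psi\mathbf T_{U_j}^\beta,\qquad\|\Psi\|\le L_0 ,$$
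which implies Assumption B.

Next, (1) gives
$$\mathbf R_{iW}\mathbf R_W^{-1}=\mathbf R_{iW}-\mathbf R_{iW}\mathbf R_W^{-1}(\mathbf R_W-\mathbf I)=\Psi'\mathbf D_W^\beta,\qquad\|\Psi'\|\le L_0.$$
For $f\in\mathcal H$, put $y=\mathbf V_W^*f$. Then $\|\mathbf D_W^{1/2}y\|=\|f\|_{L^2(W)}$ and $\|y\|^2\le(1+\|\Phi\|)\|f\|^2$. With $\gamma=\beta\wedge\frac12$, Hölder's inequality gives
$$\|\Pi_{U_i}\Pi_Wf\|=\|\mathbf R_{iW}\mathbf R_W^{-1}y\|\le L_0\|\mathbf D_W^\gamma y\|\le L_0\|f\|_{L^2(W)}^{2\gamma}\|y\|^{1-2\gamma}.$$
The same bound holds for $U_j$, so Assumption A holds.

By Proposition 3.1(3), Theorem 5.3 applies with $r^2\theta$ in place of $\theta$. Its third term is at most $C\theta^{-1/\beta}$ if $\beta\le1/2$, and at most $C\theta^{-2}$ otherwise. In both cases it is absorbed by the other two. ∎

### 6.4 The Lower Bound

**Proof of Theorem 5.5.** Let $k=\lfloor\theta^{-1/\beta}/64\rfloor$, so that $k\ge\theta^{-1/\beta}/128$. Let $\{e_j\}$ be the sine basis of $L^2[0,1]$. Put $\lambda_j=1/(8j^2)$, and put $\lambda_j'=1/(8k)$ for $j\le k$ and $\lambda_j'=k/(8j^2)$ for $j>k$. Define
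$$X_t=\sum_j\sqrt{\lambda_j}\,\xi_je_j(t),\qquad X_{2+t}=\sum_j\sqrt{\lambda_j'}\,\xi_j'e_j(t),\qquad t\in[0,1].$$
Under $\mathbb P_0$, the coefficients are independent standard normal variables. For $v\in\{\pm k^{-1/2}\}^k$, the Gaussian law $\mathbb P_v$ differs only in that $\operatorname{Cov}(\xi_1,\xi_j')=\theta v_j$ for $j\le k$.

All these covariances are continuous and have trace below one. The space $\mathcal H$ is $H_0^1\times H_0^1$ as a set, so the processes are localizable. Under $\mathbb P_v$,
$$r=1-\theta,\qquad\|\Phi\|=\theta(64k)^\beta\le1,\qquad\|\mathbf P_{12}\|=\theta/(1-\theta^2).$$
Thus all these laws belong to the class. The cells are closed, so by Theorem 3.4 the off-diagonal pixel belongs to $\tilde\Omega_X^\pi$ under each $\mathbb P_v$, but not under $\mathbb P_0$.

Let $\mathbf I+\mathbf E_v$ be the covariance of $(\xi_1,\xi_1',\dots,\xi_k')$ under $\mathbb P_v$. A Gaussian integral gives
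$$\mathbb E_0\Big[\frac{d\mathbb P_v}{d\mathbb P_0}\frac{d\mathbb P_{v'}}{d\mathbb P_0}\Big]=\det(\mathbf I-\mathbf E_v\mathbf E_{v'})^{-1/2}=(1-\theta^2\langle v,v'\rangle)^{-1}.$$
Let $\chi^2$ be the chi-squared divergence of the uniform mixture of the $\mathbb P_v^{\otimes n}$ from $\mathbb P_0^{\otimes n}$. For independent uniform $v$ and $v'$, the variable $\langle v,v'\rangle$ is a mean of $k$ Rademacher variables. The hypothesis on $n$ gives $n\theta^2\le\sqrt k/3$. Therefore
$$1+\chi^2=\mathbb E(1-\theta^2\langle v,v'\rangle)^{-n}\le\mathbb Ee^{2n\theta^2|\langle v,v'\rangle|}\le2e^{2n^2\theta^4/k}\le2e^{2/9}<\tfrac52 .$$
The two error probabilities of any test between the mixture and $\mathbb P_0^{\otimes n}$ thus sum to at least $1-\frac12\sqrt{3/2}>1/3$. ∎

### 6.5 Processes on an Interval

**Proof of Proposition 5.6.** Localizability follows from Proposition 3.5. By the closed graph theorem, the norms of $\mathcal H$ and $H^1$ are equivalent. Constants below may depend on $K$, $A$ and $B$.

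Let $S$ be one of $A$, $B$ and $W$. Both $S$ and $S^c$ are finite unions of intervals of positive length. For $f\in\mathcal H$, let $\mathcal E_Sf\in\mathcal H$ equal $f$ on $\bar S$, vanish at any endpoint of $[0,1]$ outside $\bar S$, and be affine in between.

Put $g=\mathcal E_Sf-\Pi_Sf$. This function vanishes on $S$, so it is orthogonal to $\Pi_Sf$, and
$$\|g\|^2=\langle\mathcal E_Sf,g\rangle=\int_{S^c}w(\mathcal E_Sf)'g'\,dt+q(\mathcal E_Sf,g)\le C\|f\|_{L^\infty(S)}\|g\|.$$
Hence $\|\Pi_Sf\|_{H^1(S^c)}\le C\|f\|_{L^\infty(S)}$. For any $h\in\mathcal H$, we also have $\|\Pi_{S^c}h\|\le\|\mathcal E_{S^c}h\|\le C\|h\|_{H^1(S^c)}$. Combining these bounds with the inequality $\|f\|_{L^\infty(S)}^2\le C\|f\|_{L^2(S)}\|f\|_{H^1}$ gives
$$\|\Pi_{S^c}\Pi_Sf\|\le C\|f\|_{L^2(S)}^{1/2}\|f\|^{1/2}.\tag{10}$$

With $S=W$, this gives Assumption A with $\gamma=1/4$.

Now let $f$ lie in the range of $\Delta_{A,a}$. Then $f=\Pi_Af$ and $\|f\|^2_{L^2(A)}\le2^{-a}\|f\|^2$. Since $B$ and $W$ are contained in $A^c$, inequality (10) with $S=A$ gives
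$$\|\Theta^*f\|=\|\Pi_B(\mathbf I-\Pi_W)\Pi_{A^c}f\|\le C2^{-a/4}\|f\|.$$
By symmetry, $\|\Theta_{ab}\|\le C\min\{2^{-a/4},2^{-b/4}\}\le C2^{-(a+b)/8}$. ∎

## References

Baker, C. R. (1973). Joint measures and cross-covariance operators. *Trans. Amer. Math. Soc.* 186, 273–289.

Chen, J. and Sanz-Alonso, D. (2024). Precision and Cholesky factor estimation for Gaussian processes. arXiv:2412.08820.

Halko, N., Martinsson, P.-G. and Tropp, J. A. (2011). Finding structure with randomness. *SIAM Rev.* 53, 217–288.

Hilgert, N., Mas, A. and Verzelen, N. (2013). Minimax adaptive tests for the functional linear model. *Ann. Statist.* 41, 838–869.

Ingster, Y. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer.

Kim, I. and Ramdas, A. (2024). Dimension-agnostic inference using cross U-statistics. *Bernoulli* 30, 683–711.

Koltchinskii, V. and Lounici, K. (2017). Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli* 23, 110–133.

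Künsch, H. (1979). Gaussian Markov random fields. *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 26, 53–73.

Li, B. and Solea, E. (2018). A nonparametric graphical model for functional data with application to brain networks based on fMRI. *J. Amer. Statist. Assoc.* 113, 1637–1655.

Lundborg, A. R., Shah, R. D. and Peters, J. (2022). Conditional independence testing in Hilbert spaces with applications to functional data analysis. *J. R. Stat. Soc. Ser. B* 84, 1821–1850.

Montague, D. and Rajaratnam, B. (2015). Graphical Markov models for infinitely many variables. arXiv:1501.07878.

Naepels, U. and Panaretos, V. M. (2026). Inference for functional data under Markov constraints. arXiv:2604.18229.

Pitt, L. D. (1971). A Markov property for Gaussian processes with a multidimensional parameter. *Arch. Ration. Mech. Anal.* 43, 367–391.

Ramdas, A., Isenberg, D., Singh, A. and Wasserman, L. (2016). Minimax lower bounds for linear independence testing. *Proc. IEEE Int. Symp. Inform. Theory.*

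Waghmare, K. G., Masak, T. and Panaretos, V. M. (2023). The functional graphical lasso. arXiv:2306.02347.

Waghmare, K. G. and Panaretos, V. M. (2025). Continuously indexed graphical models. *J. R. Stat. Soc. Ser. B* 87, 211–231. arXiv:2302.02482.
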